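\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Extremal bundle shifts]{A short proof of the uniqueness of extremal bundle shifts on a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded planar domain with analytic boundary and Szeg\H{o} kernel $S_\Omega$, and let $\zeta\in\Omega$. The curvature at $\bar\zeta$ of the adjoint of a rank one bundle shift over $\Omega$ is at most $-4\pi^2S_\Omega(\zeta,\zeta)^2$. A theorem of Reza says that, up to unitary equivalence, only one such shift attains this bound. We give a short proof. Equality turns out to mean that a certain boundary function lies in the Hardy space. Its product with the reproducing kernel at $\zeta$ is nonnegative on the boundary, hence constant, and multiplication by the kernel is then the required unitary. The existence of the extremal shift and its character are obtained as well.
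\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb C$ is a bounded domain whose boundary is the union of disjoint analytic Jordan curves $\partial\Omega_1,\ldots,\partial\Omega_{n+1}$, the last being the outer one, and $\Omega^*$ is its reflection in the real axis. An operator $T$ belongs to the Cowen--Douglas class $B_1(\Omega^*)$ if the operators $T-w$, $w\in\Omega^*$, are surjective and have one dimensional kernels with dense span. By \cite{CD}, such a $T$ can be realized as $M^*$, where $M$ is multiplication by $z$ on a Hilbert space of holomorphic functions on $\Omega$ with a reproducing kernel $K$. Its curvature, a complete unitary invariant, is
\begin{equation}\label{eq:curv}
\mathcal K_T(\bar\zeta)=-\frac{\partial^2}{\partial w\,\partial\bar w}\log K(w,w)\Big|_{w=\zeta}
=-\frac{\|K_\zeta\|^2\|\bar\partial K_\zeta\|^2-|\langle \bar\partial K_\zeta,K_\zeta\rangle|^2}{\|K_\zeta\|^4}.
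\end{equation}
Here $K_\zeta$ and $\bar\partial K_\zeta$ are the vectors representing $f\mapsto f(\zeta)$ and $f\mapsto f'(\zeta)$.

Misra \cite{Misra} proved that if $\overline{\Omega^*}$ is a spectral set for $T$, then
\begin{equation}\label{eq:CI}
\mathcal K_T(\bar\zeta)\le -4\pi^2S_\Omega(\zeta,\zeta)^2,\qquad \zeta\in\Omega,
\end{equation}
where $S_\Omega$ is the Szeg\H{o} kernel; note that $S_\Omega(\zeta,\zeta)=S_{\Omega^*}(\bar\zeta,\bar\zeta)$. One calls $T$ \emph{extremal at $\bar\zeta$} when \eqref{eq:CI} is an equality at $\zeta$. On the disc, the backward shift is extremal at every point. For $n\ge1$, a result of Suita \cite{Suita} shows that $M^*$ on the unweighted Hardy space is extremal at no point. Nevertheless, for each $\zeta$, Misra found an operator extremal at $\bar\zeta$. It is the adjoint of one of the rank one bundle shifts of Abrahamse and Douglas \cite{AD}.

Douglas asked, for the disc, whether being extremal at a single point determines the operator. In general it does not (see \cite{MR}). Reza \cite[Theorem 2.6]{Reza} showed that on every $\Omega$ it does so among the adjoints of rank one bundle shifts, and he identified the character of the extremal shift. Misra and Reza \cite{MR} later enlarged the class to include weighted Bergman spaces.

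The proof in \cite{Reza} translates extremality into a statement about the zeros of Nehari's weighted conjugate kernel \cite{Nehari}. It then uses an argument principle with boundary zeros, a second extremal problem of Nehari, inner--outer factorization of multivalued functions, and a relation among the harmonic measures at the zeros of the Szeg\H{o} kernel. These give the square of the character, from which a root must still be chosen. (We refer throughout to the arXiv version of \cite{Reza}.)

In this paper we prove Reza's theorem without any of these steps. We use only two textbook properties of Hardy spaces and the classical properties of the unweighted Garabedian kernel $L$. The starting point is the same as in \cite{Misra} and \cite[Lemma 3.2]{Reza}: extremality is an orthogonality condition on the product of $K_\zeta$ and the Ahlfors function, which can be written as a contour integral. The change is to test this condition on the functions $h/L^2$ and then to multiply the resulting Hardy function by $K_\zeta$. The product is constant because it is real on the boundary. This last device is familiar from the theory of dual extremal problems; see for instance \cite{dLR}.

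\section{Preliminaries on Hardy spaces and bundle shifts}

For $p=1,2$, let $H^p$ be the space of holomorphic functions $f$ on $\Omega$ such that $|f|^p$ has a harmonic majorant, and let $H^\infty$ be the algebra of bounded holomorphic functions. Since $2|fg|\le|f|^2+|g|^2$, a product of two $H^2$ functions is in $H^1$. We identify functions with their nontangential boundary values, so that $H^2$ is a closed subspace of $L^2(\partial\Omega,ds)$. We need the following standard facts; see \cite[Chapter 4]{Bell} for the first, and \cite{Rudin}, \cite{Fisher} for the second.
\begin{itemize}
\item[(H1)] A function $g\in L^2(\partial\Omega,ds)$ is in $H^2$ if and only if $\int_{\partial\Omega}gh\,dz=0$ for all $h\in H^2$.
\item[(H2)] A function in $H^1$, or a bounded harmonic function on $\Omega$, is the integral of its boundary values against harmonic measure. In particular it is real, or bounded, or zero, whenever its boundary values are so almost everywhere.
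\end{itemize}

A \emph{weight} is a positive continuous function $\lambda$ on $\partial\Omega$. We write $(H^2,\lambda\,ds)$ for $H^2$ with the inner product $\langle f,g\rangle=\int_{\partial\Omega}f\bar g\,\lambda\,ds$.

A character of $\pi_1(\Omega)$ is the same thing as a tuple $\alpha=(\alpha_1,\ldots,\alpha_n)\in\mathbb T^n$. A multivalued holomorphic function on $\Omega$ has \emph{index} $\alpha$ if it is multiplied by $\alpha_j$ on continuation once anticlockwise around the $j$th hole. Let $H^2_\alpha$ consist of the functions $f$ of index $\alpha$ for which $|f|^2$ has a harmonic majorant, with $\|f\|^2=\int_{\partial\Omega}|f|^2ds$. The \emph{bundle shift} $T_\alpha$ is multiplication by $z$ on $H^2_\alpha$. Its adjoint belongs to $B_1(\Omega^*)$ (see \cite{AD}).

It is easy to pass to single valued functions. Choose a point $c_j$ inside $\partial\Omega_j$ and a real number $t_j$ with $\alpha_j=e^{2\pi it_j}$, and put
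\begin{equation}\label{eq:phi}
\varphi_\alpha(z)=\prod_{j=1}^n(z-c_j)^{t_j}.
\end{equation}
This function has index $\alpha$, and its modulus is positive and continuous on $\overline\Omega$. Hence $f\mapsto\varphi_\alpha f$ is a unitary from $(H^2,|\varphi_\alpha|^2ds)$ onto $H^2_\alpha$ which carries $M$ to $T_\alpha$. So every rank one bundle shift is the operator $M$ on some $(H^2,\lambda\,ds)$. This remains true if the norm is defined by harmonic measure, as in \cite{AD}, since that measure is a weight times $ds$.

Let $\omega_j$ be the harmonic function on $\Omega$ with boundary values $1$ on $\partial\Omega_j$ and $0$ on the other curves. We can now state the theorem to be proved.

\begin{thm}[Uniqueness; Reza]\label{thm:main}
Fix $\zeta\in\Omega$. If $T_\alpha^*$ and $T_\beta^*$ are both extremal at $\bar\zeta$, then $T_\alpha$ and $T_\beta$ are unitarily equivalent, and $\alpha=\beta$. More precisely, $T_\alpha^*$ is extremal at $\bar\zeta$ if and only if
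\begin{equation}\label{eq:index}
\alpha_j=\exp\big(-2\pi i\,\omega_j(\zeta)\big),\qquad j=1,\ldots,n.
\end{equation}
\end{thm}

\section{The weighted kernel and the extremal operator at a point}

Fix $\zeta\in\Omega$. Let $S=S_\Omega(\cdot,\zeta)$ be the reproducing kernel of $(H^2,ds)$ at $\zeta$, and let $L$ be the Garabedian kernel with pole at $\zeta$. We recall their classical properties (\cite{Gar}; see \cite[Chapters 7 and 13]{Bell}). The functions $S$ and $L-\frac{1}{2\pi(z-\zeta)}$ are holomorphic on $\Omega$ and continuous on $\overline\Omega$, the function $L$ has no zero in $\overline\Omega\setminus\{\zeta\}$, and
\begin{equation}\label{eq:SL}
\overline S\,ds=\tfrac1i\,L\,dz\quad\text{on }\partial\Omega.
\end{equation}
In particular $|S|=|L|$ on $\partial\Omega$. Thus the Ahlfors function $F=S/L\in H^\infty$ is unimodular on $\partial\Omega$, with $F(\zeta)=0$ and $F'(\zeta)=2\pi S(\zeta)>0$.

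Let $\lambda$ be a weight, and let $k=K_\zeta$ be the reproducing kernel of $(H^2,\lambda\,ds)$ at $\zeta$. Note that $k(\zeta)=\|k\|^2>0$.

\begin{lem}\label{lem:crit}
The operator $M^*$ on $(H^2,\lambda\,ds)$ is extremal at $\bar\zeta$ if and only if the boundary function
\[
g=\lambda\,\bar k/|L|^2
\]
belongs to $H^2$.
\end{lem}

\begin{proof}
Let $v$ be the component of $\bar\partial K_\zeta$ orthogonal to $k$, and let $N=\{f\in H^2: f(\zeta)=f'(\zeta)=0\}$. Then $(H^2,\lambda\,ds)=\mathbb Ck\oplus\mathbb Cv\oplus N$, and \eqref{eq:curv} says that $\|v\|^2=-\mathcal K_{M^*}(\bar\zeta)\|k\|^2$. The vector $Fk$ has norm $\|k\|$. It vanishes at $\zeta$, so it is orthogonal to $k$, and
\[
\langle Fk,v\rangle=(Fk)'(\zeta)=2\pi S(\zeta)\|k\|^2.
\]
In particular $v\ne0$. If $P_N$ is the orthogonal projection onto $N$, Pythagoras' theorem gives
\[
1=\frac{4\pi^2S(\zeta)^2}{-\mathcal K_{M^*}(\bar\zeta)}+\frac{\|P_N(Fk)\|^2}{\|k\|^2}.
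\]
So $M^*$ is extremal at $\bar\zeta$ exactly when $Fk\perp N$.

Since $(z-\zeta)L$ is invertible in $H^\infty$, we have $N=(z-\zeta)^2H^2=L^{-2}H^2$. For $h\in H^2$, \eqref{eq:SL} gives
\[
\Big\langle \frac{h}{L^2},Fk\Big\rangle
=\int_{\partial\Omega}\frac{h}{L^2}\,\frac{\overline S}{\overline L}\,\bar k\,\lambda\,ds
=\frac1i\int_{\partial\Omega}gh\,dz .
\]
By (H1), this vanishes for all $h\in H^2$ if and only if $g\in H^2$.
\end{proof}

\subsection{Existence of the extremal operator}
Suppose that
\begin{equation}\label{eq:star}
\lambda|u|^2=|L|^2\ \text{ a.e. on }\partial\Omega,\ \text{ for some invertible }u\in H^\infty .
\end{equation}
As $|L|=|S|$ on $\partial\Omega$, every $f\in H^2$ satisfies
\[
\langle f,u\rangle=\int_{\partial\Omega}\frac{fS}{u}\,\overline S\,ds=\frac{S(\zeta)}{u(\zeta)}\,f(\zeta).
\]
Hence $k$ is a constant multiple of $u$, and $g$ is a constant multiple of $\lambda\bar u/|L|^2=1/u\in H^2$. By Lemma \ref{lem:crit}, $M^*$ is extremal at $\bar\zeta$. The choice $u=1$, $\lambda=|S|^2$ gives the extremal operator of \cite{Misra}.

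\subsection{Uniqueness of the extremal operator}
Condition \eqref{eq:star} is also necessary.

\begin{prop}\label{prop:unique}
If $M^*$ on $(H^2,\lambda\,ds)$ is extremal at $\bar\zeta$, then \eqref{eq:star} holds, and $M$ is unitarily equivalent to the operator $M$ on $(H^2,|S|^2ds)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:crit}, $g\in H^2$, so $kg\in H^1$. The boundary values of $kg$ are $\lambda|k|^2/|L|^2\ge0$. By (H2), the holomorphic function $kg$ is real on $\Omega$, so it is a constant $c$, and $c>0$ because $k\ne0$. Thus
\[
1/k=g/c\in H^2\qquad\text{and}\qquad \lambda|k|^2=c\,|L|^2\ \text{ a.e. on }\partial\Omega .
\]
The second relation shows that $k$ and $1/k$ have bounded boundary values, so both are in $H^\infty$ by (H2). This is \eqref{eq:star} with $u=k/\sqrt c$. The map $f\mapsto uf$ is now a unitary from $(H^2,|S|^2ds)$ onto $(H^2,\lambda\,ds)$, and it intertwines the two operators $M$.
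\end{proof}

The space $(H^2,|S|^2ds)$ depends only on $\zeta$. Therefore any two rank one bundle shifts whose adjoints are extremal at $\bar\zeta$ are unitarily equivalent.

\subsection{Index of the extremal operator}
It remains to prove the criterion \eqref{eq:index}, which also gives $\alpha=\beta$. Let $G>0$ be the Green function of $\Omega$ with pole at $\zeta$, let $G^*$ be its multivalued harmonic conjugate, and let $B=\exp(-G-iG^*)$ be the Blaschke factor at $\zeta$. With $\eta$ the outward normal of $\Omega$, the period of $G^*$ anticlockwise around the $j$th hole is
\[
-\int_{\partial\Omega_j}\frac{\partial G}{\partial\eta}\,ds=2\pi\omega_j(\zeta).
\]
The simple zero of $B$ cancels the pole of $L$. So $BL$ is a multivalued holomorphic function whose index is the right side of \eqref{eq:index}. Its modulus is positive and continuous on $\overline\Omega$, and equals $|L|$ on $\partial\Omega$.

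Realize $T_\alpha$ as $M$ on $(H^2,\lambda\,ds)$ with $\lambda=|\varphi_\alpha|^2$, as in \eqref{eq:phi}. If $\alpha$ satisfies \eqref{eq:index}, then $u=BL/\varphi_\alpha$ is single valued and satisfies \eqref{eq:star}, so $T_\alpha^*$ is extremal at $\bar\zeta$.

Conversely, suppose that $T_\alpha^*$ is extremal at $\bar\zeta$, and take $u$ from Proposition \ref{prop:unique}. Then $\log|\varphi_\alpha u/(BL)|$ is a bounded harmonic function on $\Omega$ whose boundary values are zero almost everywhere. By (H2) it vanishes identically, so $\varphi_\alpha u$ is a constant multiple of $BL$. Comparing indices gives \eqref{eq:index}. This completes the proof of Theorem \ref{thm:main}.\qed

\medskip

The description in \cite{Reza} of the shifts that are never extremal follows at once. Let $n\ge1$ and write $\alpha_j=e^{2\pi ix_j}$ with $0\le x_j<1$. Since $0<\omega_j<1$ in $\Omega$, condition \eqref{eq:index} reads $x_j=1-\omega_j(\zeta)$. It forces
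\[
x_1+\cdots+x_n=n-1+\omega_{n+1}(\zeta)>n-1 .
\]
So $T_\alpha^*$ is extremal at no point if $x_1+\cdots+x_n\le n-1$. The case $x_1=\cdots=x_n=0$ is Suita's result.

\section{The case of the annulus}

Let $\Omega=\{R<|z|<1\}$ with $0<R<1$, so that $\omega_1(\zeta)=\log|\zeta|/\log R$. For real $t$ and $\alpha=e^{2\pi it}$ we may take $\varphi_\alpha=z^t$. The weight $|z|^{2t}$ equals $1$ on the outer circle and $R^{2t}$ on the inner one. Theorem \ref{thm:main} then specializes to the following statement, which is \cite[Theorem 4.1]{Reza}.

\begin{thm}
The operator $M^*$ on $(H^2,|z|^{2t}ds)$ is extremal at $\bar\zeta$ if and only if $t+\log|\zeta|/\log R$ is an integer.
\end{thm}

Thus, for $0<t<1$, this operator is extremal exactly on the circle of radius $R^{1-t}$, and for $t=0$ it is extremal nowhere.

\end{document}
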